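\documentclass[preprint,aps,amsmath,amssymb]{revtex4-2}

\begin{document}
\title{Logarithmic divergence of the flux penetration depth at the superconducting phase transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The penetration of a magnetic field through the surface of a superconductor is calculated in the critical region of the charged fixed point. In the dual formulation the surrounding vacuum is an ordered medium, which places the surface in the normal universality class of the $xy$ model. At $T_{\rm c}$ the London equation is replaced by magnetostatics with permeability $\ell/z$. Here $z$ is the depth, $\ell=\alpha\Phi_0^2/\mu_0k_{\rm B}T_{\rm c}$, and $\alpha=0.300(5)$ is a known universal number. The penetration depth, defined by the flux that the sample admits, therefore has neither the mean-field exponent nor the $xy$ exponent $\nu$ of the bulk screening length. It grows as $\nu\ell\ln[T_{\rm c}/(T_{\rm c}-T)]$. For the lattice superconductor, exact inequalities enclose it between two lengths that are both logarithmic under standard scaling. The field inside a critical sphere is found in closed form. At the tricritical point the logarithm is raised to the power $3/2$, again with a universal amplitude.
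\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Kiometzis, Kleinert, and Schakel \cite{KKS} applied the renormalization group to the dual of the Ginzburg-Landau theory and reached two conclusions. The continuous superconducting transition is an $xy$ transition with the temperature axis reversed, and the penetration depth diverges as $\tau^{-1/2}$, where $\tau=(T_{\rm c}-T)/T_{\rm c}$. The first conclusion agrees with the lattice dualities and simulations \cite{Peskin,DH}. The second was soon revised. Herbut and Te\v{s}anovi\'c \cite{HT,Herbut} argued that the penetration depth is proportional to the correlation length $\xi\sim\tau^{-\nu}$, and Olsson and Teitel \cite{OT} confirmed this numerically. With later support \cite{NRR,Kajantie}, the exponent $\nu\approx0.67$ has become the accepted answer. In this article we show that neither power law describes the amount of flux that enters a sample.

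The works just cited treat a system without boundaries and extract a length from the photon propagator. A magnetometer measures something else. Let the sample fill the half-space $z>0$, and apply a weak field $H$ parallel to its surface. The measured penetration depth is \cite{Tinkham}
\begin{equation}
\label{def}
\lambda_{\rm s}=\frac{1}{\mu_0H}\int_0^\infty dz\,B(z).
\end{equation}
We find that at depths large compared with a nonuniversal length $a$, but small compared with $\xi$,
\begin{equation}
\label{main1}
B(z)=\mu_0H\,\frac{\ell}{z},\qquad
\ell=\alpha\,\frac{\Phi_0^2}{\mu_0k_{\rm B}T_{\rm c}},
\end{equation}
where $\Phi_0$ is the flux quantum and $\alpha=0.300(5)$. As $T_{\rm c}$ is approached from below,
\begin{equation}
\label{main2}
\lambda_{\rm s}=\nu\ell\,\ln(1/\tau)+{\rm const}.
\end{equation}
The only material parameter in the prefactor is $T_{\rm c}$. The accepted law remains correct for the range of the exponential tail of $B(z)$, but this tail carries a vanishing fraction of the flux.

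The idea behind these formulas can be put in terms of vortices. Near $T_{\rm c}$, flux enters through thermally excited vortex arches with both feet on the surface. There is about one arch of size $L<\xi$ per area $L^2$. The field biases its orientation by an amount $\Phi_0HL/k_{\rm B}T$, and an oriented arch adds about $\Phi_0L$ to the volume integral of $B$. The size drops out of the product, so each octave of sizes contributes equally to (\ref{def}).

To turn this estimate into a calculation we use a second line of work, on surface critical phenomena in magnets. A magnet with a symmetry-breaking surface field is described by the so-called normal fixed point \cite{BM}. Metlitski \cite{Metlitski} showed that if the surface field is replaced by a fluctuating two-dimensional order parameter, the critical bulk renormalizes its stiffness logarithmically. The coefficient is the number $\alpha$, which has been computed by Parisen Toldin and Metlitski \cite{PTM} and studied by other methods since \cite{Padayasi,others}. We take this mechanism and this number from their work. The new results here are the identification of the superconductor-vacuum interface with the normal fixed point, the magnetostatics that follows from it, the laws (\ref{main1}) and (\ref{main2}) with their tricritical counterparts, and the lattice bounds.

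The lattice results are exact for all couplings. The asymptotic laws are renormalization group results and not mathematical theorems. They rest on two standard premises: the bulk transition is of the inverted $xy$ type, and an $xy$ model with a surface field flows to the conformally invariant normal fixed point. We consider isotropic samples in thermal equilibrium.

The paper is arranged as follows. In Sec.~\ref{sec:three} we separate three lengths that coincide in London theory. In Sec.~\ref{sec:lattice} we dualize a lattice superconductor together with the vacuum around it and bound $\lambda_{\rm s}$ from both sides. In Sec.~\ref{sec:vacuum} we determine the surface fixed point. In Sec.~\ref{sec:Tc} we derive the magnetostatics at $T_{\rm c}$, and in Sec.~\ref{sec:depth} the law (\ref{main2}). Section~\ref{sec:sphere} treats a sphere and Sec.~\ref{sec:tri} the tricritical point. The inequalities are proved in the Appendix.

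\section{Three penetration depths}
\label{sec:three}

We begin with an elementary discussion that shows what kind of answer to expect. From now on $\mu_0=k_{\rm B}T=1$, so that $\Phi_0^2$ is a length. We take $\xi$ to be the correlation length of the disorder field, i.e., the inverse of the vortex line tension.

Let $\mu(k)=B(k)/H(k)$ be the bulk permeability for a transverse field of wave number $k$. It defines two lengths. The screening length $\lambda_\infty$ is the inverse distance from the real axis to the nearest singularity of $\mu(k)$. The London length is given by
\begin{equation}
\lambda_{\rm L}^2=\lim_{k\to0}\mu(k)/k^2 .
\end{equation}
In London theory $\mu=k^2\lambda^2/(1+k^2\lambda^2)$ and $B(z)=H{\rm e}^{-z/\lambda}$, so that $\lambda_\infty=\lambda_{\rm L}=\lambda_{\rm s}=\lambda$.

At the charged fixed point the scaling dimensions of $B$ and $H$ are fixed by flux quantization. The ratio $B/\Phi_0$ is a number of lines per unit area, and $\Phi_0H$ is a free energy per unit length of line. Hence \cite{OT,Son}
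\begin{equation}
\label{bulk}
\mu(k)=\Phi_0^2\,|k|\,X(|k|\xi).
\end{equation}
Below $T_{\rm c}$, $X(y)\propto y$ for small $y$. For large $y$ it tends to the universal conductivity of the $xy$ model, $\sigma\approx0.0565$ \cite{Chester}. It follows that
\begin{equation}
\label{two}
\lambda_\infty\propto\xi,\qquad \lambda_{\rm L}\propto(\Phi_0^2\xi)^{1/2}.
\end{equation}
Both relations are contained in Ref.~\cite{OT}.

The third length is a surface quantity. The field changes the Gibbs free energy per unit area by
\begin{equation}
-\frac12\lambda_{\rm s}H^2=-\frac12\,\frac{\lambda_{\rm s}}{\Phi_0^2}\,(\Phi_0H)^2 .
\end{equation}
At the lower critical field, $\Phi_0H_{{\rm c}_1}=1/\xi$, this is of order $\lambda_{\rm s}/\Phi_0^2$ per correlation area $\xi^2$. If $\lambda_{\rm s}$ grew as either length in (\ref{two}), the surface free energy would violate hyperscaling by a power of $\xi$. We therefore expect the exponent of $\lambda_{\rm s}$ to vanish. To decide between a finite limit and a logarithm, the surface has to be treated explicitly.

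\section{Dual transformation of a lattice superconductor with a surface}
\label{sec:lattice}

Consider a periodic cubic lattice of $N\times N\times M$ sites with unit spacing. The sample occupies the layers $0\le z\le D$, with $D<M-1$, and the rest is vacuum. A link or a plaquette belongs to the sample if all its sites do. The induction $b=\nabla\times A$ fluctuates on every plaquette. On the links of the sample we have in addition the superfluid momentum of the Villain model, $v=\nabla\theta-qA-2\pi n$, with $q=2\pi/\Phi_0$. The Hamiltonian in an applied field along $x$ is
\begin{equation}
\label{Hlat}
{\cal H}=\frac12\sum_pb_p^2+\frac\beta2\sum_lv_l^2-H\sum b_x .
\end{equation}
We integrate directly over the gauge-invariant variables $b$ and $v$, which includes all sectors of total flux. They are constrained by
\begin{equation}
\label{constr}
\nabla\cdot b=0,\qquad
\varphi_p:=qb_p+(\nabla\times v)_p\in2\pi\mathbb Z .
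\end{equation}
The first condition holds everywhere. The second, fluxoid quantization, holds on the plaquettes of the sample only.

Let $W(z)$ be the sum of $b_x$ over the $N^2$ plaquettes at height $z$. In a vacuum layer, adding a constant to all the $b_x$ respects both constraints. There $W(z)$ is thus an independent Gaussian variable with mean $N^2H$, and $B=H$ exactly. Let $W_{\rm s}$ be the sum of $W(z)$ over the layers of the sample. Since it is independent of the vacuum sums, its linear response is $\langle W_{\rm s}\rangle_H=H\langle W_{\rm s}^2\rangle_{H=0}$. The slab has two surfaces, so that
\begin{equation}
\label{var}
\lambda_{\rm s}=\lim\frac{\langle W_{\rm s}^2\rangle_{H=0}}{2N^2},
\end{equation}
where $N$, $M$, and $D$ are sent to infinity in this order.

The Appendix shows that the variance in (\ref{var}) decreases when fluxoid quantization is imposed on further plaquettes, and increases when the magnetic energy of any plaquette is reduced. This gives two comparisons. First we fill the vacuum with the same superconductor. In the resulting homogeneous system,
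\begin{equation}
\frac{\langle W_{\rm s}^2\rangle}{N^2}\to\int_{-\pi}^{\pi}\frac{dk}{2\pi}\,\mu(k)\,\frac{\sin^2(kD/2)}{\sin^2(k/2)} .
\end{equation}
In the Meissner phase $\mu(k)=O(k^2)$, and the numerator may be replaced by its mean value $\frac12$ as $D\to\infty$. Second, we multiply the magnetic energy of the vacuum by $\varepsilon$, let $\varepsilon\to0$, and call the resulting value of (\ref{var}) $\lambda_{\rm fix}$. Together,
\begin{equation}
\label{bounds}
\frac1\pi\int_0^\pi dk\,\frac{\mu(k)}{4\sin^2(k/2)}\;\le\;\lambda_{\rm s}\;\le\;\lambda_{\rm fix}.
\end{equation}
These bounds hold throughout the Meissner phase, for all $\beta$ and $q$.

We now pass to the dual variables, following the usual steps \cite{Peskin,DH,KKS}. The field $b$ lives on the links of the dual lattice. We enforce $\nabla\cdot b=0$ by integrating $\exp(i\sum b\cdot\nabla\vartheta/\Phi_0)$ over a real site variable $\vartheta$. We enforce fluxoid quantization by summing $\exp(-i\sum_ps_p\varphi_p)$ over integers $s_p$. The integrals over $b$ and $v$ are then Gaussian, and give
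\begin{equation}
\label{dual}
Z\propto\int{\cal D}\vartheta\sum_{\{s\}}\exp\Big[-\frac1{2\Phi_0^2}\sum(\nabla\vartheta-2\pi s-i\Phi_0{\bf H})^2-\frac1{2\beta}\sum(\nabla\times s)^2\Big],
\end{equation}
with $s=0$ on the dual links that cross vacuum plaquettes. The same integration gives the mean induction,
\begin{equation}
\label{dict}
{\bf B}=i\Phi_0\langle{\bf J}\rangle,\qquad
{\bf J}=\frac{1}{\Phi_0^2}\,(\nabla\vartheta-2\pi s-i\Phi_0{\bf H}).
\end{equation}

Inside the sample, $\vartheta$ is defined modulo $2\pi$, and (\ref{dual}) is a Villain $xy$ model with an additional core energy. Its spin ${\rm e}^{i\vartheta}$ is the disorder field and ${\bf J}$ is its Noether current. In the vacuum, $\vartheta$ is a free Gaussian field with stiffness $1/\Phi_0^2$. The vacuum is thus in the ordered phase of the dual model at every temperature. In the limit $\varepsilon\to0$ its stiffness is infinite, so $\lambda_{\rm fix}$ refers to an $xy$ model with fixed boundary spins.

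An applied field ${\bf H}=\nabla\chi$ can be absorbed into $\vartheta$. It then acts as a twist
\begin{equation}
\label{twist}
\vartheta=-i\Phi_0\chi .
\end{equation}
In linear response this factor $i$ cancels the one in (\ref{dict}). A dual medium with ${\bf J}=\rho\nabla\vartheta$ therefore has the permeability $\mu=\Phi_0^2\rho$.

\section{The vacuum as a surface field}
\label{sec:vacuum}

Let $\vartheta_0({\bf x})$ be the phase in the vacuum layer next to the surface. The remaining vacuum variables can be integrated out exactly. At long wavelengths this gives
\begin{equation}
\label{Hvac}
{\cal H}_{\rm vac}=\frac1{2\Phi_0^2}\int\frac{d^2p}{(2\pi)^2}\,|{\bf p}|\,|\vartheta_0({\bf p})|^2 .
\end{equation}
For a given $\vartheta_0$, the sample is an $xy$ model in a surface field of direction $\vartheta_0$.

This field is the fugacity of a vortex end on the surface. It cannot vanish, because the flux of such an end spreads into the vacuum at finite cost. Enhancing superconductivity in a surface layer makes it small. However, a surface field is relevant at the free, or ordinary, surface fixed point \cite{DBN}, so this only postpones the crossover. For constant $\vartheta_0$ the surface flows to the normal fixed point.

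The normal fixed point has no relevant surface operator. Its two lowest ones are the tilt operator $t$, of dimension 2, and the displacement operator, of dimension 3 \cite{BM,PTM,Padayasi}. The tilt operator is defined by the response to a rotation of the surface field,
\begin{equation}
\label{tilt}
\delta\ln Z=\int d^2x\,\delta\vartheta_0({\bf x})\,\langle t({\bf x})\rangle .
\end{equation}
By Noether's theorem it is the normal component $J_z$ of the current at the surface. Neither its dimension nor its normalization is renormalized.

We must check that the fluctuations of $\vartheta_0$ do not destabilize this fixed point. Write $\vartheta_0=\Phi_0\gamma$, where $\gamma$ is the fluctuating scalar potential of Ref.~\cite{KKS}. As in Ref.~\cite{Metlitski}, symmetry fixes the coupling to the sample:
\begin{equation}
\label{Hs}
{\cal H}={\cal H}_{\rm normal}+{\cal H}_{\rm vac}-\Phi_0\int d^2x\,\gamma\,t+\frac{\kappa}{2}\int d^2x\,(\nabla\gamma)^2+\cdots .
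\end{equation}
A counterterm that keeps the free energy invariant under a constant shift of $\gamma$ is understood. This invariance excludes a mass for $\gamma$.

The difference from a magnet lies in the term (\ref{Hvac}). It is nonanalytic in ${\bf p}$, so it is not renormalized, and it gives $\gamma$ the dimension $\frac12$. The operator $\gamma t$ then has dimension $\frac52$, and its renormalization group eigenvalue on the two-dimensional surface is $-\frac12$. The operator $(\nabla\gamma)^2$ and the displacement operator have eigenvalue $-1$, and the omitted terms are more irrelevant still. The normal fixed point, together with a decoupled free vacuum, is therefore stable. The expansion parameter at length $L$ is $\Phi_0^2/L$, which measures the mean square fluctuation of $\vartheta_0$ on that scale.

It follows that at depths $z\gg\Phi_0^2$ we may replace $\vartheta_0$ by its mean value $-i\Phi_0\chi_0$, where $\chi_0$ is the macroscopic magnetic potential on the surface. Short-wavelength fluctuations of $\vartheta_0$ only change the local coefficients in (\ref{Hs}). Long-wavelength fluctuations give relative corrections of order $\Phi_0^2/z$, up to logarithms.

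\section{Magnetostatics at the critical point}
\label{sec:Tc}

We now calculate the field inside the sample at $T=T_{\rm c}$. By (\ref{tilt}), the current at the point ${\bf X}=({\bf x},z)$ is, to first order in $\vartheta_0$,
\begin{equation}
\label{resp}
\langle{\bf J}({\bf X})\rangle=\int d^2x'\,\langle{\bf J}({\bf X})\,t({\bf x}')\rangle\,\vartheta_0({\bf x}').
\end{equation}
A correlation function of one bulk and one surface operator is fixed by conformal invariance up to a constant \cite{MO}. We give the argument in a form suited to our purpose.

Use a conformal map of the half-space to send ${\bf x}'$ to infinity. The correlation function is then invariant under translations along the surface and rotations about the normal, so it is the unit normal times a function of $z$. Since ${\bf J}$ and $t$ both have dimension 2, invariance under dilatations makes this function a constant. The correlation function is thus proportional to $z^{-1}\nabla z^2$.

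Under a conformal map of the half-space, $z$ is multiplied by the local scale factor. Hence $z^{-1}\nabla f$ transforms as a vector of dimension 2 whenever $f$ is a scalar of dimension 0. We return from infinity by an inversion about ${\bf x}'$, which sends $z$ to $z/[({\bf x}-{\bf x}')^2+z^2]$. The result is
\begin{equation}
\label{Jt}
\langle{\bf J}({\bf X})\,t({\bf x}')\rangle=\frac{\alpha}{\pi z}\,\nabla\,\frac{z^2}{[({\bf x}-{\bf x}')^2+z^2]^2},
\end{equation}
with a constant $\alpha$. To identify it, take the $z$ component and let $z\to0$:
\begin{equation}
\label{tt}
\langle t({\bf x})\,t(0)\rangle=\frac{2\alpha}{\pi}\,\frac1{|{\bf x}|^4}.
\end{equation}
The amplitude of this correlation function is called $s^2$ in Refs.~\cite{Metlitski,PTM}. Our $\alpha=\pi s^2/2$ is therefore their universal constant for two-component spins, whose Monte Carlo value is $0.300(5)$ \cite{PTM}.

We insert (\ref{Jt}) into (\ref{resp}) and use (\ref{dict}) and (\ref{twist}). This gives ${\bf B}=(\ell/z)\nabla\chi$, with $\ell=\alpha\Phi_0^2$ and
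\begin{equation}
\label{poisson}
\chi({\bf X})=\frac1\pi\int d^2x'\,\frac{z^2\,\chi_0({\bf x}')}{[({\bf x}-{\bf x}')^2+z^2]^2}.
\end{equation}
The kernel in (\ref{poisson}) has unit integral and becomes a delta function as $z\to0$, so $\chi$ takes the value $\chi_0$ on the surface. The field (\ref{Jt}) is divergence-free, being the conformal image of a constant one. We arrive at
\begin{equation}
\label{law}
{\bf B}=\mu(z)\,\nabla\chi,\qquad\nabla\cdot{\bf B}=0,\qquad\mu(z)=\frac{\ell}{z}.
\end{equation}

These equations replace the London equation at $T_{\rm c}$. The bulk response $\sigma\Phi_0^2|k|$ is nonlocal, yet toward weak fields produced outside it the sample behaves as a local medium with a graded permeability. For currents placed inside the sample no such statement follows, because the correlation function of two bulk currents is not fixed by symmetry.

A uniform parallel field corresponds to $\chi=Hx$, and (\ref{law}) gives the profile (\ref{main1}). The corrections are relative powers of $1/z$. The leading one is $z^{-\omega}$, with the bulk exponent $\omega\approx0.79$ \cite{Hasenbusch}, followed by the terms of Sec.~\ref{sec:vacuum}. All of them give convergent contributions to the flux. We can therefore define the length $a$ by
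\begin{equation}
\label{a}
\int_0^zdz'\,B(z')=\ell H\,[\ln(z/a)+o(1)],\qquad z\to\infty .
\end{equation}
All nonuniversal properties of the surface enter the leading results through this single length.

For a modulated field, $\chi_0=\chi_p\cos px$, the bounded solution of (\ref{law}) is $\chi=\chi_0\,pzK_1(pz)$, where $K_n$ is a modified Bessel function. Thus
\begin{equation}
\label{bessel}
B_x=-\ell p^2\chi_pK_1(pz)\sin px,\qquad B_z=-\ell p^2\chi_pK_0(pz)\cos px .
\end{equation}
To find the normal induction on the surface itself, we apply flux conservation to a layer of thickness $z_1$, with $a\ll z_1\ll1/p$. Using (\ref{a}),
\begin{equation}
\label{match}
B_z(0)=B_z(z_1)+\ell\ln(z_1/a)\,\partial_x^2\chi_0 .
\end{equation}
The dependence on $z_1$ cancels, since $K_0(y)\simeq\ln(2/y)-\gamma_{\rm E}$ for small $y$, with $\gamma_{\rm E}$ Euler's constant. In effect, the solution of (\ref{law}) is to be evaluated at depth $a$. A London superconductor with $p\lambda\ll1$ has $B_z(0)=-p^2\lambda\chi_0$. By comparison, the critical one has the penetration depth
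\begin{equation}
\label{lp}
\lambda_{\rm s}(p)=\ell\,[\ln(2/pa)-\gamma_{\rm E}].
\end{equation}

\section{The penetration depth below the critical point}
\label{sec:depth}

Below $T_{\rm c}$ the only relevant perturbation of the fixed point is the temperature. For $z\gg a$ the profile therefore has the scaling form
\begin{equation}
\label{Y}
B(z)=\frac{\ell H}{z}\,Y(z/\xi),
\end{equation}
with a universal function $Y$. At fixed depth the leading temperature correction is linear in $\tau$, so that $Y(y)=1+O(y^{1/\nu})$ for small $y$. For large $y$ the function decays exponentially, because the bulk screens.

We split the integral (\ref{def}) at a depth $z_1$ with $a\ll z_1\ll\xi$, and use (\ref{a}) for the first part and (\ref{Y}) for the second:
\begin{equation}
\label{result}
\lambda_{\rm s}=\ell\ln\frac{z_1}{a}+\ell\int_{z_1/\xi}^\infty\frac{dy}{y}\,Y(y)
\;\to\;\ell\left[\ln\frac\xi a+c\right].
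\end{equation}
The constant
\begin{equation}
c=\int_0^1\frac{dy}{y}\,[Y(y)-1]+\int_1^\infty\frac{dy}{y}\,Y(y)
\end{equation}
is finite and universal. With $\xi\propto\tau^{-\nu}$ we obtain (\ref{main2}). The region $z>\xi$, which contains the exponential tail, contributes only a constant to $\lambda_{\rm s}$.

Since $H_{{\rm c}_1}=1/\Phi_0\xi$, the result can be written without reference to $\tau$ or $\nu$. In SI units,
\begin{equation}
\label{Hc1}
\lim_{T\to T_{\rm c}}\frac{d\lambda_{\rm s}}{d\ln H_{{\rm c}_1}}=-\alpha\,\frac{\Phi_0^2}{\mu_0k_{\rm B}T_{\rm c}} .
\end{equation}
The accepted law would instead make the product $\lambda_{\rm s}H_{{\rm c}_1}$ tend to a nonzero constant.

The bounds (\ref{bounds}) show that the logarithm does not depend on our treatment of the vacuum fluctuations. On the left we insert the bulk scaling form (\ref{bulk}), which gives $\mu\simeq\sigma\Phi_0^2k$ for $1/\xi\ll k\ll1/a$. On the right the surface phase is frozen, so the calculation leading to (\ref{result}) applies without the stability argument of Sec.~\ref{sec:vacuum}. To leading order in $\ln\xi$,
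\begin{equation}
\label{sandwich}
\frac\sigma\pi\,\Phi_0^2\ln\xi\;\le\;\lambda_{\rm s}\;\le\;\alpha\,\Phi_0^2\ln\xi .
\end{equation}
The lower bound uses no assumption about the surface. The upper bound uses only the known behavior of an $xy$ model with fixed boundary spins. The stability argument is needed to show that the upper bound is attained.

As a by-product we obtain the inequality $\alpha\ge\sigma/\pi$ between a surface and a bulk amplitude, which the known values satisfy. We also note that Pippard's formula for specular reflection \cite{Tinkham}, $\lambda_{\rm s}=(2/\pi)\int_0^\infty dk\,\mu(k)/k^2$, gives a logarithm with the coefficient $2\sigma/\pi\approx0.036$. This is too small by a factor of about eight. The formula assumes that the bulk response holds up to the surface, and so misses the vortices that end there.

With $\nu=0.6717$ \cite{Chester} and $\Phi_0^2/\mu_0k_{\rm B}=24.6$ cm\,K, the amplitudes are
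\begin{equation}
\ell=\frac{7.4(1)\ {\rm cm\,K}}{T_{\rm c}},\qquad\nu\ell=\frac{5.0(1)\ {\rm cm\,K}}{T_{\rm c}} .
\end{equation}
In a strongly type-II material the local London theory applies as long as $\lambda_{\rm L}\gg\xi$, and then $\lambda_{\rm s}=\lambda_{\rm L}\propto\tau^{-\nu/2}$ \cite{FFH}. By (\ref{two}), this regime ends when both lengths are of order $\Phi_0^2$. Beyond that point the effective exponent of $\lambda_{\rm s}$ does not rise from $\nu/2$ to $\nu$, but falls to zero.

For real materials the crossover lies extremely close to $T_{\rm c}$, since $\ell\approx0.8$ mm even for $T_{\rm c}=90$ K. Lattice models offer a more practical test. The parameters simulated in Ref.~\cite{OT}, a bare penetration depth $\lambda_0=0.3$ and $T_{\rm c}=0.8J$, correspond to $\Phi_0^2=4\pi^2\lambda_0^2J/T_{\rm c}=4.44$ lattice spacings. For a slab of that model we predict $\lambda_{\rm s}=1.33(2)\ln\xi+{\rm const}$, which could be measured through (\ref{var}). We have not carried out such a simulation.

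\section{A superconducting sphere}
\label{sec:sphere}

A ball of radius $R$ is a conformal image of the half-space, so the results of Sec.~\ref{sec:Tc} also solve a finite sample at $T_{\rm c}$. The factor $1/z$ in (\ref{law}) is the scale factor of the hyperbolic metric on the half-space. The corresponding factor for the ball gives
\begin{equation}
\label{ball}
\mu(r)=\frac{2\ell R}{R^2-r^2}.
\end{equation}
The equation $\nabla\cdot(\mu\nabla\chi)=0$ is the Laplace equation of this metric.

In a uniform applied field we put $\chi=\chi_1f\cos\theta$, with $\theta$ the polar angle, and introduce the hyperbolic radius $\zeta=\ln[(R+r)/(R-r)]$. The radial equation and its regular solution with $f(\infty)=1$ are
\begin{equation}
\frac{d}{d\zeta}\Big(\sinh^2\!\zeta\,\frac{df}{d\zeta}\Big)=2f,\qquad
f=\coth\zeta-\frac{\zeta}{\sinh^2\zeta}.
\end{equation}
Using $d\zeta/dr=\mu/\ell=\sinh\zeta/r$, we find the radial induction
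\begin{equation}
B_r=\frac{2\ell}{r^2}\,(\zeta\coth\zeta-1)\,\chi_1\cos\theta .
\end{equation}
For $R\gg a$ the surface is locally flat, and by (\ref{match}) the induction on it is obtained at $r=R-a$. Thus $B_r(R)=2\lambda_{\rm s}(R)\chi_1\cos\theta/R^2$, where
\begin{equation}
\label{lR}
\lambda_{\rm s}(R)=\ell\,[\ln(2R/a)-1].
\end{equation}

Outside the sphere $\chi=(Hr-m/4\pi r^2)\cos\theta$, with $m$ the magnetic moment. Continuity of $\chi$ and $B_r$ gives $\chi_1=\frac32HR/(1+\lambda_{\rm s}/R)$ and, to first order in $\lambda_{\rm s}/R$,
\begin{equation}
\label{moment}
m=-2\pi R^3H\left[1-\frac{3\ell}{R}\Big(\ln\frac{2R}{a}-1\Big)\right].
\end{equation}
A large sphere at $T_{\rm c}$ thus expels all but a fraction of order $(\ell/R)\ln(R/a)$ of the field. If $\lambda_{\rm s}$ were proportional to $\xi$, finite-size scaling would give $\lambda_{\rm s}\propto R$, and a finite fraction would enter.

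Near the center $f\simeq\frac23\zeta\simeq4r/3R$ and $\mu\simeq2\ell/R$. To leading order in $1/R$, the induction at the center is therefore
\begin{equation}
\label{center}
B(0)=\frac{4\ell}{R}\,H .
\end{equation}
Here the length $a$ has dropped out, and the result contains no adjustable parameter.

\section{The tricritical point}
\label{sec:tri}

We finally consider the point where the transition becomes first order. In the dual theory it is the Gaussian fixed point of the disorder field \cite{Kleinert,KKS}. Taking this identification as given, we can calculate the whole profile without numerical input. The Hamiltonian is
\begin{equation}
{\cal H}=\int d^3x\,\big(|\nabla\psi|^2+m_\psi^2|\psi|^2+w|\psi|^6\big),\qquad m_\psi=1/\xi\propto\tau^{1/2}.
\end{equation}
A renormalized quartic coupling $u\propto\tau$ may be omitted, because $u\xi\to0$.

The coupling $w$ is marginal. At second order it is renormalized by two vertices joined by three lines, of which $j$ run in one direction and $3-j$ in the other. The number of such contractions is
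\begin{equation}
\sum_{j=0}^3\binom3j^2j!\,\binom3{3-j}^2(3-j)!=336 .
\end{equation}
The propagator is $1/4\pi r$, and its cube integrated over a shell of logarithmic width $dl$ gives $dl/16\pi^2$. Hence
\begin{equation}
\label{flow}
\frac{dw}{dl}=-\frac12\,\frac{336}{16\pi^2}\,w^2=-\frac{21}{2\pi^2}\,w^2,\qquad
w(L)\simeq\frac{2\pi^2}{21\ln(L/a)} ,
\end{equation}
where $a$ again denotes a nonuniversal length. The anomalous dimensions of $\psi$ and $m_\psi^2$ are of order $w^2$ and produce no logarithms.

Rescaling $\psi$ by $w^{-1/4}$ puts a factor $w^{-1/2}$ in front of ${\cal H}$. The saddle point is therefore accurate up to relative corrections of order $w^{1/2}$, which vanish at large distances. Its equation is $\psi''=m_\psi^2\psi+3w\psi^5$, with the first integral $\psi'^2=m_\psi^2\psi^2+w\psi^6$. The solution that decays in the bulk and diverges at the surface, as the normal fixed point requires, is
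\begin{equation}
\psi^2=\frac{m_\psi}{\sqrt w\,\sinh2m_\psi z}.
\end{equation}
The local stiffness is $\rho=2\psi^2$, and the phase obeys $\nabla\cdot(\rho\nabla\vartheta)=0$. For $m_\psi=0$ this reproduces (\ref{law}) with $\alpha=w^{-1/2}$, which is an independent check of the conformal argument.

The large logarithms are summed by taking $w$ at the scale $z$. For $a\ll z\lesssim\xi$ we obtain
\begin{equation}
\label{triprofile}
B(z)\simeq\frac{\Phi_0^2H}{\pi}\left[\frac{21}{2}\ln\frac za\right]^{1/2}\frac{2/\xi}{\sinh(2z/\xi)} .
\end{equation}
At larger depths the coupling stops running and the profile decays exponentially. Integrating over $z$,
\begin{equation}
\label{triresult}
\lambda_{\rm s}=\frac{\sqrt{42}}{3\pi}\,\Phi_0^2\ln^{3/2}\frac\xi a+O\Big(\Phi_0^2\ln\frac\xi a\Big)
\simeq\frac{\sqrt{21}}{6\pi}\,\Phi_0^2\,\ln^{3/2}\frac1\tau .
\end{equation}
The power $3/2$ agrees with the flow of the surface stiffness found by Sun and Jian for tricritical magnets \cite{SJ}; see also Ref.~\cite{ED}. Our amplitude is four times the one implied by Eq.~(20) of their preprint for two components, which is why we have given its derivation in full.

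In summary, the penetration depth of London theory splits into three lengths at the charged fixed point. The screening length grows as $\tau^{-\nu}$ and the London length as $\tau^{-\nu/2}$. The length that gives the flux in a sample grows as $\ln(1/\tau)$ along the line of continuous transitions, and as $\ln^{3/2}(1/\tau)$ at its end point. In both cases its amplitude is a universal multiple of $\Phi_0^2/\mu_0k_{\rm B}T_{\rm c}$.

\appendix*
\section{}

Here we prove the two monotonicity properties used in (\ref{bounds}). The method of duplicated variables is due to Ginibre \cite{Ginibre}, and was applied to Gaussian fields with cosine interactions by Fr\"ohlich and Park \cite{FP}.

Let $V$ be the real vector space of configurations $U=(b,v)$ with $\nabla\cdot b=0$. We put a variable $v$ on every link. Those in the vacuum decouple as long as no constraint involves them. On $V$ consider the weight
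\begin{equation}
\label{weight}
\exp\Big[-\frac12Q(U)+\sum_pg_p\cos\varphi_p(U)\Big],\qquad
Q=\sum_p\varepsilon_pb_p^2+\beta\sum_lv_l^2,
\end{equation}
with $g_p\ge0$ and $\varepsilon_p>0$. The $\varphi_p$ are the linear forms defined in (\ref{constr}). We claim that for every real linear form $F$,
\begin{equation}
\label{mono}
\frac{\partial\langle F^2\rangle}{\partial g_p}\le0,\qquad
\frac{\partial\langle F^2\rangle}{\partial\varepsilon_p}\le0 .
\end{equation}

The first derivative is the covariance of $F^2$ and $\cos\varphi_p$. With two independent copies $U_1$ and $U_2$ it equals
\begin{equation}
\frac12\big\langle[F(U_1)^2-F(U_2)^2]\,[\cos\varphi_p(U_1)-\cos\varphi_p(U_2)]\big\rangle .
\end{equation}
Substitute $U_1=U+U'$ and $U_2=U-U'$, and let primes denote values at $U'$. Then
\begin{align}
Q(U_1)+Q(U_2)&=2Q+2Q',\nonumber\\
F(U_1)^2-F(U_2)^2&=4FF',\nonumber\\
\cos\varphi_p(U_1)+\cos\varphi_p(U_2)&=2\cos\varphi_p\cos\varphi_p',\nonumber\\
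\cos\varphi_p(U_1)-\cos\varphi_p(U_2)&=-2\sin\varphi_p\sin\varphi_p' .
\end{align}
We expand the product of the two weights in powers of the couplings $g$. The series converges absolutely, and the integrals over $U$ and $U'$ factorize in each term. Up to a positive constant, the derivative is
\begin{equation}
-\sum_{\{n\}}\prod_{p'}\frac{(2g_{p'})^{n_{p'}}}{n_{p'}!}
\Big[\int_VdU\,{\rm e}^{-Q}\,F\sin\varphi_p\prod_{p'}\cos^{n_{p'}}\!\varphi_{p'}\Big]^2\le0 .
\end{equation}
The second derivative in (\ref{mono}) is $-\frac12$ times the covariance of $F^2$ and $b_p^2$. Since $b_p(U_1)^2-b_p(U_2)^2=4b_pb_p'$, it is given by the same sum with $\sin\varphi_p$ replaced by $b_p$, up to a positive constant. This proves (\ref{mono}).

It remains to recover the constraints. Let $g_p=g$ on a set $S$ of plaquettes, and $g_p=0$ elsewhere. The configurations with $\varphi_p\in2\pi\mathbb Z$ for all $p\in S$ form a closed subgroup $G_S$ of $V$. As $U$ runs over $V$, the field $\varphi$ runs over all divergence-free fields. These form a subspace defined by equations with integer coefficients, so $V/G_S$ is a torus.

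The function $\sum_{p\in S}\cos\varphi_p$ is defined on this torus and has its only maximum at the origin. The integrals of ${\rm e}^{-Q/2}$ and $F^2{\rm e}^{-Q/2}$ over a coset of $G_S$ are continuous functions on the torus. As $g\to\infty$, the average $\langle F^2\rangle$ therefore tends to the average with the Gaussian weight restricted to $G_S$. This is the model (\ref{Hlat}) at $H=0$, with fluxoid quantization on $S$.

Now choose $F=W_{\rm s}$. By (\ref{mono}), enlarging $S$ from the plaquettes of the sample to all plaquettes cannot increase $\langle W_{\rm s}^2\rangle$, and lowering $\varepsilon_p$ in the vacuum cannot decrease it. These are the two inequalities in (\ref{bounds}).

\begin{thebibliography}{99}
\bibitem{KKS} M. Kiometzis, H. Kleinert, and A. M. J. Schakel, Fortschr. Phys. {\bf 43}, 697 (1995), cond-mat/9508142; Phys. Rev. Lett. {\bf 73}, 1975 (1994).
\bibitem{Peskin} M. E. Peskin, Ann. Phys. (N.Y.) {\bf 113}, 122 (1978); P. R. Thomas and M. Stone, Nucl. Phys. B {\bf 144}, 513 (1978).
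\bibitem{DH} C. Dasgupta and B. I. Halperin, Phys. Rev. Lett. {\bf 47}, 1556 (1981).
\bibitem{HT} I. F. Herbut and Z. Te\v{s}anovi\'c, Phys. Rev. Lett. {\bf 76}, 4588 (1996).
\bibitem{Herbut} I. F. Herbut, J. Phys. A {\bf 30}, 423 (1997).
\bibitem{OT} P. Olsson and S. Teitel, Phys. Rev. Lett. {\bf 80}, 1964 (1998).
\bibitem{NRR} T. Neuhaus, A. Rajantie, and K. Rummukainen, Phys. Rev. B {\bf 67}, 014525 (2003).
\bibitem{Kajantie} K. Kajantie, M. Laine, T. Neuhaus, A. Rajantie, and K. Rummukainen, Nucl. Phys. B {\bf 699}, 632 (2004).
\bibitem{Tinkham} A. B. Pippard, Proc. R. Soc. London A {\bf 216}, 547 (1953); M. Tinkham, {\it Introduction to Superconductivity}, 2nd ed. (McGraw-Hill, New York, 1996).
\bibitem{BM} A. J. Bray and M. A. Moore, J. Phys. A {\bf 10}, 1927 (1977); T. W. Burkhardt and J. L. Cardy, J. Phys. A {\bf 20}, L233 (1987).
\bibitem{Metlitski} M. A. Metlitski, SciPost Phys. {\bf 12}, 131 (2022).
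\bibitem{PTM} F. Parisen Toldin and M. A. Metlitski, Phys. Rev. Lett. {\bf 128}, 215701 (2022).
\bibitem{Padayasi} J. Padayasi, A. Krishnan, M. A. Metlitski, I. A. Gruzberg, and M. Meineri, SciPost Phys. {\bf 12}, 190 (2022).
\bibitem{others} R. Hu and W. Li, arXiv:2508.20854; J. Feng and T. Wang, arXiv:2604.21091.
\bibitem{Son} D. T. Son, J. High Energy Phys. 02 (2002) 023.
\bibitem{Chester} S. M. Chester, W. Landry, J. Liu, D. Poland, D. Simmons-Duffin, N. Su, and A. Vichi, J. High Energy Phys. 06 (2020) 142. In our normalization $\sigma=C_J/16C_J^{\rm free}$.
\bibitem{DBN} Y. Deng, H. W. J. Bl\"ote, and M. P. Nightingale, Phys. Rev. E {\bf 72}, 016128 (2005).
\bibitem{MO} D. M. McAvity and H. Osborn, Nucl. Phys. B {\bf 455}, 522 (1995); M. Bill\`o, V. Gon\c{c}alves, E. Lauria, and M. Meineri, J. High Energy Phys. 04 (2016) 091. For the tilt operator in hyperbolic space, see Ankur, L. Di Pietro, V. Gorbenko, S. Komatsu, and V. Sacchi, arXiv:2601.04321.
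\bibitem{Hasenbusch} M. Hasenbusch, Phys. Rev. B {\bf 100}, 224517 (2019).
\bibitem{FFH} D. S. Fisher, M. P. A. Fisher, and D. A. Huse, Phys. Rev. B {\bf 43}, 130 (1991).
\bibitem{Kleinert} H. Kleinert, Lett. Nuovo Cimento {\bf 35}, 405 (1982).
\bibitem{SJ} X. Sun and S.-K. Jian, arXiv:2501.06287.
\bibitem{ED} E. Eisenriegler and H. W. Diehl, Phys. Rev. B {\bf 37}, 5257 (1988).
\bibitem{Ginibre} J. Ginibre, Commun. Math. Phys. {\bf 16}, 310 (1970).
\bibitem{FP} J. Fr\"ohlich and Y. M. Park, Commun. Math. Phys. {\bf 59}, 235 (1978).
\end{thebibliography}

\end{document}
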